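\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\newtheorem{moral}[thm]{Moral}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
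\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\sHom}{\mathcal{H}\kern-.5pt om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\com}[2]{\llbracket #1,#2\rrbracket}

\title[Crepant resolutions of a non-rational singularity]{Strongly Crepant Categorical Resolutions of a Non-Rational Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal Gorenstein variety with a crepant resolution has rational singularities, and Stafford and Van den Bergh proved the same for noncommutative crepant resolutions. We show that this fails for strongly crepant categorical resolutions in the sense of Kuznetsov. Our example is the projective cone over a rigid Calabi--Yau threefold. Its resolution is an admissible subcategory of the derived category of a smooth projective variety, and it is trivial away from the vertex. The construction glues spherical functors along a surface of high genus, with monodromy chosen so that the shifts contributed by the handles cancel. Along the way, we give a criterion for resolving the cone over any Calabi--Yau variety of dimension at least three.
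\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categorical resolutions, introduced by Kuznetsov \cite{Kuz}, replace the smooth variety in a resolution of singularities by a smooth category. The strongly crepant ones play the role of crepant resolutions, and they exist for many singularities which have no crepant resolution in the classical sense. This paper concerns the most basic restriction that one might expect them to place on a singularity.

\subsection{Crepant resolutions and rational singularities}
Let $X$ be a normal Gorenstein variety over $\bC$. If $X$ has a crepant resolution, then it has rational singularities \cite[Corollary 5.24]{KM}. Stafford and Van den Bergh \cite{SV} obtained the same conclusion when $X$ is affine and has a noncommutative crepant resolution.

Categorical resolutions were at first expected to be confined to rational singularities as well \cite[\S1]{Kuz}. Kuznetsov and Lunts \cite{KL} then constructed one for every separated scheme of finite type in characteristic zero. Their construction enlarges a geometric resolution and does not address crepancy.

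\subsection{Strongly crepant categorical resolutions}
Let $\cA$ be a module category over $\Perf(X)$. For $a,b\in\cA$, define $\sHom(a,b)\in D_{\mathrm{qc}}(X)$ by
\[\hom_X(G,\sHom(a,b))\simeq\hom_\cA(G\otimes a,b),\qquad G\in\Perf(X).\]
We use the following definition from \cite[\S3]{Kuz}; see also \cite[\S2.2]{VdB}.

\begin{defn}\label{defn:crepant}
A \emph{strongly crepant categorical resolution} of $X$ consists of a smooth category $\cA$, a $\Perf(X)$-module structure on $\cA$, and a fully faithful $\Perf(X)$-linear functor $\pi^*:\Perf(X)\to\cA$. We require that each $\sHom(a,b)$ be bounded and coherent, and that there be functorial isomorphisms
\begin{equation}\label{eq:crepant}
R\sHom_X(\sHom(a,b),\cO_X)\simeq\sHom(b,a).
\end{equation}
The pushforward is $\pi_*:=\sHom(\pi^*\cO_X,-)$.
\end{defn}

\subsection{The aim of this paper}
We answer the following question, which to our knowledge has been open.

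\begin{ques}\label{ques:main}
If a normal Gorenstein variety has a strongly crepant categorical resolution, must it have rational singularities?
\end{ques}

A natural test case is the projective cone $X$ over a Calabi--Yau variety $Y$, polarized by a line bundle $H$. The vertex is Gorenstein but not rational, and $Y$ sits at infinity as an anticanonical divisor with normal bundle $H$. So a crepant resolution $\cA$ should carry a restriction functor $\cA\to\Perf(Y)$ whose cotwist is a shifted Serre functor and whose twist is $H^{-1}[2]$. We will call functors of this general kind \emph{caps}, and run the reasoning backwards in three steps.
\begin{itemize}
\item Step 1: Build a large supply of caps, with computable twists.
\item Step 2: For one particular $Y$, realize $H^{-1}[2]$ as a twist, with $H$ very positive.
\item Step 3: Recover the action of $\Perf(X)$ from the cap.
\end{itemize}

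\subsection{Handles and shifts}\label{subsec:count}
Step 2 rests on a count which we explain first. Consider a torus with one boundary circle, carrying a local system of categories with fibre $\Perf(Y)$ and monodromies $x,y$. It gives a cap, which we call a handle, with twist $\com xy[4]$. Here $\com xy=xyx^{-1}y^{-1}$. Thus every commutator is available, at the price of a shift by $4$.

Now let $E$ be an elliptic curve. The braid group on three strands acts on $\Perf(E^d)$, and it contains a commutator which acts as $[-d]$, up to a line bundle and an involution. A surface with $m+1$ handles can produce the $2m$-th power of a commutator. The net shift is therefore
\[4(m+1)-2dm,\]
which tends to $-\infty$ as soon as $d\geq3$.

\begin{moral}
From dimension three on, monodromy can pay for the handles which carry it. When it does, every product of commutators of volume-preserving autoequivalences is the twist of a cap.
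\end{moral}

\subsection{Main constructions and results}
Let $E$ be the elliptic curve with an automorphism of order three fixing the origin. Let $Y$ be the crepant resolution of $E^3/\mu_3$, a rigid Calabi--Yau threefold \cite{Bea}. Our main result is that the answer to Question~\ref{ques:main} is no.

\begin{thm}\label{thm:main}
There is a very ample line bundle $H$ on $Y$ with the following properties. Put $R=\bigoplus_{n\geq0}H^0(Y,H^n)$ and $X=\Proj R[t]$, with $\deg t=1$.
\begin{enumerate}
\item $X$ is a normal projective Gorenstein fourfold. Its only singular point is the vertex, which is log canonical and not rational.
\item $X$ has infinitely many pairwise inequivalent strongly crepant categorical resolutions $\cA$.
\item Each of these is an admissible subcategory of the derived category of a smooth projective variety, has $\HH^0(\cA)=\bC$, and restricts to $\Perf(U)$ over the smooth locus $U\subset X$.
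\end{enumerate}
\end{thm}

By (3), these categories are also smooth in the narrower sense used in \cite{Kuz}. Products with projective spaces give counterexamples in every dimension at least four. We do not decide Question~\ref{ques:main} for surfaces or threefolds, where the count of \S\ref{subsec:count} gives nothing.

Passing to the affine cone, we see that the theorem of Stafford and Van den Bergh does not extend to dg algebras.

\begin{cor}\label{cor:affine}
Over the non-rational normal Gorenstein domain $R$, there is a dg algebra $\Lambda$ with finitely generated total cohomology such that $\Lambda$ is smooth over $\bC$, there is a bimodule isomorphism $R\!\Hom_R(\Lambda,R)\simeq\Lambda$, and $\Lambda$ is Morita equivalent to the structure sheaf away from the vertex.
\end{cor}

\subsection{Relation to other work}
A recent preprint \cite{Min} disproves Kuznetsov's conjecture that strongly crepant resolutions are unique and minimal. Its example is a fourfold with rational singularities. So non-uniqueness is not in itself new, and the point of Theorem~\ref{thm:main} is existence.

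Caps are a form of Seidel's noncommutative anticanonical divisors \cite{Sei}, and of weak relative right Calabi--Yau structures \cite{BD,KPS}. The gluing in \S\ref{subsec:anti} follows the ideas of Brav--Dyckerhoff \cite{BD} and Christ \cite{Chr}; we include proofs of the special cases that we need. That twists multiply under semiorthogonal gluing is known from \cite{HS,Bar,KSS}. With trivial coefficients, a handle is the Fukaya category of a torus with one stop \cite{HKK}, a close relative of the Burban--Drozd resolution of a nodal cubic \cite{BuD}. With coefficients, it is a category of sections of a perverse schober \cite{KS}. Segal \cite{Seg} showed that every autoequivalence is a spherical twist, but he places no smoothness, properness or Calabi--Yau condition on the source.

In Step 3, we read off a coordinate ring from powers of the Serre functor, an idea of Bondal and Orlov \cite{BO}. We then use the vanishing of negative Hochschild cohomology to make this ring act. Pomerleano \cite{Pom} obtains crepant resolutions of affine varieties from wrapped Fukaya categories in a similar way.

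\subsection{Conventions}
We work over $k=\bC$. A category is a small idempotent-complete stable $k$-linear $\infty$-category, or equivalently a dg category up to Morita equivalence. Functors are exact and $k$-linear, and geometric functors are derived. We write $\hom$ for mapping complexes, $\Hom^i$ for their cohomology, and $\Hom=\Hom^0$. Equalities of natural transformations hold up to homotopy. The adjoints of $F$ are $F^L$ and $F^R$. A line bundle also denotes the functor of tensoring with it.

\subsection{Organization of paper}
In \S\ref{sec:prelim}, we fix the standard facts that we use. The three steps above occupy \S\ref{sec:caps}, \S\ref{sec:threefold} and \S\ref{sec:resolution}. Each of these sections states its result first and proves it afterwards. Theorem~\ref{thm:main} and Corollary~\ref{cor:affine} are deduced at the start of \S\ref{sec:resolution}.

\section{Preliminaries}\label{sec:prelim}

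\subsection{Smooth and proper categories}
A proper category is smooth if and only if its identity functor lies in the thick subcategory generated by the functors $\hom(a,-)\otimes b$. A smooth proper category has a Serre functor $S$, and functors between such categories have both adjoints; see \cite{TV,Orl}. We call a category \emph{geometric} if it is an admissible subcategory of $\Perf$ of a smooth projective variety. Geometric categories are smooth and proper.

\begin{thm}[Orlov, {\cite[Theorem 4.15]{Orl}}]\label{thm:orlov}
A proper category with a semiorthogonal decomposition into geometric categories is geometric.
\end{thm}

Hochschild homology is additive, both for semiorthogonal decompositions and for exact triangles of functors. Hochschild homology with coefficients in an endofunctor is exact in the coefficients, and $\HH(\cA,GF)\simeq\HH(\cB,FG)$ for $F:\cA\to\cB$ and $G:\cB\to\cA$. We also write $\cA$ for the diagonal bimodule. For a bimodule $M$, put $M^*(a,b)=M(b,a)^*$. Then
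\begin{equation}\label{eq:functional}
\Hom(\cA,\cA^*[j])\simeq\HH_j(\cA)^*,
\end{equation}
compatibly with restriction along functors. If $\cA$ is smooth and proper, the left side is $\Hom^j(\id,S)$.

\subsection{Twists and cotwists}
Let $F:\cA\to\cB$ have a right adjoint. Its \emph{cotwist} $C$ and \emph{twist} $T$ are defined by the triangles
\begin{equation}\label{eq:triangles}
C\xrightarrow{c}\id\xrightarrow{\eta}F^RF\xrightarrow{\partial}C[1],
\qquad FF^R\xrightarrow{\epsilon}\id\to T.
\end{equation}
Since $\epsilon F\circ F\eta$ is the identity, the cone of $F\eta$ is the fibre of $\epsilon F$. That is,
\begin{equation}\label{eq:intertwine}
FC\simeq TF[-2].
\end{equation}
For functors $G:\cA\to\cB$ and $G':\cB\to\cB$, there is an adjunction isomorphism
\begin{equation}\label{eq:mate}
\hom(G,G'F)\simeq\hom(GF^R,G'),\qquad u\mapsto G'\epsilon\circ uF^R.
\end{equation}
Taking $G=F$, we obtain an exact triangle
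\begin{equation}\label{eq:endF}
\hom(T,G')\to\hom(\id,G')\to\hom(F,G'F).
\end{equation}

\subsection{Cones over Calabi--Yau varieties}\label{subsec:cones}
A \emph{Calabi--Yau variety} will be a connected smooth projective variety $Y$ of dimension $d\geq3$, with $\omega_Y\simeq\cO_Y$ and $H^i(Y,\cO_Y)=0$ for $0<i<d$. We call a very ample line bundle $H$ \emph{sufficiently ample} if its section ring $R$ is generated in degree one, and
\[H^p(Y,\wedge^qT_Y\otimes H^n)=0\qquad\text{for all }q,\text{ all }p<d\text{ and all }n<0.\]
Every large power of an ample line bundle is sufficiently ample.

In $\Fun(\Perf(Y),\Perf(Y))$, the Hochschild--Kostant--Rosenberg theorem gives
\[\Hom^i(\id,H^n)\simeq\bigoplus_{p+q=i}H^p(Y,\wedge^qT_Y\otimes H^n).\]
Note that $H^0(Y,T_Y)=H^0(Y,\Omega_Y^{d-1})=0$. So if $H$ is sufficiently ample, then $\Hom(\id,H^n)=R_n$ and
\begin{equation}\label{eq:vanishing}
\Hom^i(\id,H^n)=0\quad\text{if}\quad i<0,\quad\text{or }(i,n)=(1,0),\quad\text{or }i\leq2\text{ and }n<0.
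\end{equation}

Let $X=\Proj R[t]$, with $\deg t=1$. The following facts are standard \cite[\S3.1]{Kol}. The ring $R$ is normal. It is Cohen--Macaulay, because $H^i(Y,H^n)=0$ for $0<i<d$ and all $n$, and its graded canonical module is $R$. Hence $X$ is normal and Gorenstein, with
\begin{equation}\label{eq:cone}
\omega_X\simeq\cO_X(-1),\qquad R\Gamma(X,\cO_X(n))=R[t]_n\quad(n\geq0).
\end{equation}
Blowing up the vertex resolves $X$. The exceptional divisor is $Y$, with discrepancy $-1$, so the vertex is log canonical. It is not rational, since $H^d(Y,\cO_Y)\neq0$.

\begin{lem}\label{lem:rigid}
Let $H$ be sufficiently ample. Let $A$ be a commutative non-negatively graded algebra, and $t\in A_1$ a non-zero-divisor with $A/tA\simeq R$. Then $A\simeq R[t]$.
\end{lem}

\begin{proof}
The obstruction to lifting a graded algebra section $R\to A/t^jA$ to $A/t^{j+1}A$ lies in the degree $-j$ part of the space $T^1(R)$ of first-order deformations. By \cite{Sch}, $T^1(R)$ embeds in $H^1$ of the tangent bundle of the punctured affine cone. The degree $-j$ part of this group lies in an exact sequence between $H^1(Y,H^{-j})$ and $H^1(Y,T_Y\otimes H^{-j})$, so it vanishes. We obtain a graded section $R\to A$, and the induced map $R[t]\to A$ is an isomorphism.
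\end{proof}

\section{Caps and handles}\label{sec:caps}

Fix a Calabi--Yau variety $Y$ of dimension $d$, and put $\cB=\Perf(Y)$. For a bimodule $M$, write $M^\vee=M^*[-d]$. A \emph{trace} on a proper category $\cC$ is a functional on $\HH_{-d}(\cC)$ which corresponds under \eqref{eq:functional} to an isomorphism $\cC\simeq\cC^\vee$. We write $\overline\cC$ for the same category with the negative trace.

A volume form gives a trace $\tau$ on $\cB$. Since $\HH_{-d}(\cB)=H^d(Y,\cO_Y)$ is a line, autoequivalences act on $\tau$ through a character. Let $\Aut^\tau\subset\Aut(\cB)$ be its kernel.

\begin{defn}
Let $\cA$ be proper and let $\cC$ have a trace. A functor $F:\cA\to\cC$ is \emph{anticanonical} if the maps of $\cA$-bimodules
\begin{equation}\label{eq:anti}
\hom_\cA(a,b)\to\hom_\cC(Fa,Fb)\to\hom_\cA(b,a)^*[-d]
\end{equation}
extend to an exact triangle. The first map is given by $F$, and the second is its dual under the trace.
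\end{defn}

This condition does not change if the trace is rescaled. If $\cA$ and $\cC$ are smooth and proper, it implies that
\begin{equation}\label{eq:serre}
C\simeq S[-d-1].
\end{equation}

\begin{defn}
A \emph{cap} is a non-zero anticanonical functor $F:\cA\to\cB$ such that $\cA$ is geometric and $\HH_j(\cA)=0$ for $j<-d$. We denote by $\Tw$ the set of autoequivalences of $\cB$ which are twists of caps.
\end{defn}

If $F$ is a cap with twist $T$, and $g$ is an autoequivalence, then $gF$ is a cap with twist $gTg^{-1}$. The result of this section gives two further constructions.

\begin{thm}\label{thm:caps}\leavevmode
\begin{enumerate}
\item Let $F_i:\cA_i\to\cB$ be caps with twists $T_i$, for $i=1,2$. There is a cap $F:\cA_1\#\cA_2\to\cB$ with twist $T_1T_2$. Its source is generated by the images of fully faithful functors $I_i:\cA_i\to\cA_1\#\cA_2$, which satisfy $FI_1\simeq F_1[1]$, $FI_2\simeq F_2$ and
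\begin{equation}\label{eq:sod}
\hom(I_2a_2,I_1a_1)=0,\qquad F:\hom(I_1a_1,I_2a_2)\xrightarrow{\sim}\hom(FI_1a_1,FI_2a_2).
\end{equation}
\item For $x,y\in\Aut^\tau$, there is a cap with twist $\com xy[4]$, whose source has Hochschild homology $\HH(\cB)^{\oplus2}$. We call it a \emph{handle}.
\end{enumerate}
\end{thm}

In \S\ref{subsec:anti}, we show that anticanonical functors glue. In \S\ref{subsec:join}, we describe an operation which joins two functors into one. Both parts of the theorem are instances of it, as we check in \S\ref{subsec:handles}.

\subsection{Anticanonical functors}\label{subsec:anti}

\begin{lem}\label{lem:test}
Suppose that the trace of $\cC$ vanishes on the image of $\HH_{-d}(\cA)$. Suppose also that \eqref{eq:anti} gives a short exact sequence on cohomology whenever $a,b$ lie in some fixed set of generators of $\cA$. Then $F$ is anticanonical.
\end{lem}

\begin{proof}
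By \eqref{eq:functional}, the composite in \eqref{eq:anti} is null. A null-homotopy gives a bimodule map from the cone of the first arrow to $\cA^\vee$. On a pair of generators, the cohomology of this cone is the cokernel of the first arrow, so the map is an isomorphism there. Hence it is an isomorphism.
\end{proof}

\begin{eg}\label{eg:arrow}
Let $\Arr(\cB)$ be the category of arrows in $\cB$. Then
\[\Arr(\cB)\to\cB\times\overline\cB\times\cB,\qquad(\phi:u\to v)\mapsto(u,v,\Cone\phi)\]
is anticanonical. Indeed, the first condition of Lemma~\ref{lem:test} is additivity. For the second, use the generators $0\to b$ and $\id:b\to b$. For two generators of the same type, \eqref{eq:anti} is a diagonal map followed by a difference map. From the first type to the second, the first arrow is an isomorphism and the last term is zero. From the second type to the first, the first term is zero and the second arrow is an isomorphism.
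\end{eg}

\begin{lem}\label{lem:glue}
If $\cA\to\cC\times\cD$ and $\cA'\to\overline\cC\times\cD'$ are anticanonical, then so is
\[\cZ:=\cA\times_\cC\cA'\to\cD\times\cD'.\]
\end{lem}

\begin{proof}
Restrict all diagonal bimodules to $\cZ$. Put $N=\cA\oplus\cA'$ and $M=\cD\oplus\cD'$. Then $\cZ$ is the fibre of the difference map $f:N\to\cC$. By assumption we have an exact triangle
\[N\to\cC\oplus\cC\oplus M\to N^\vee.\]
Pulling back to the diagonal in $\cC\oplus\cC$ gives an exact triangle $\cZ\to\cC\oplus M\to N^\vee$. The two copies of $\cC$ carry opposite traces, so the component $\cC\to N^\vee$ is $f^\vee$. Its cone is $\cZ^\vee$. Dividing by $\cC$, we get an exact triangle $\cZ\to M\to\cZ^\vee$ whose maps are those of \eqref{eq:anti}.
\end{proof}

\subsection{Joining the ends of a cylinder}\label{subsec:join}

\begin{defn}
A \emph{cylinder} is an anticanonical functor $(F_1,F_2):\cA\to\cB\times\overline\cB$ such that $\cA$ is geometric, $\HH_j(\cA)=0$ for $j<-d$, both $F_i$ are non-zero, and
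\[F_1F_2^R=F_2F_1^R=0.\]
\end{defn}

\begin{prop}\label{prop:join}
Let $(F_1,F_2)$ be a cylinder, and let $T_i$ be the twist of $F_i$. Let $\cZ$ be the category of pairs $z=(a,\phi)$ with $a\in\cA$ and $\phi:F_1a\to F_2a$. Then $Fz:=\Cone\phi$ defines a cap with twist $T_1T_2$, and $\HH(\cZ)\simeq\HH(\cA)$.
\end{prop}

\begin{proof}
We have $\cZ=\cA\times_{\cB\times\cB}\Arr(\cB)$, so $F$ is anticanonical by Example~\ref{eg:arrow} and Lemma~\ref{lem:glue}. Mapping complexes are given by the exact triangle
\begin{equation}\label{eq:homZ}
\hom(z,z')\to\hom(a,a')\to\hom(F_1a,F_2a'),
\end{equation}
in which the second arrow is $f\mapsto F_2f\circ\phi-\phi'\circ F_1f$.

We first check the conditions on $\cZ$. Put $N=F_2^LF_1$, so that $\phi$ may be viewed as a map $Na\to a$. The functor $F_1F_2^L$ is left adjoint to $F_2F_1^R=0$, so it vanishes and $N^2=0$. By \eqref{eq:homZ}, the forgetful functor $U:\cZ\to\cA$ has a left adjoint, which sends $a$ to $a\oplus Na$ equipped with the inclusion of $Na$. By the Yoneda lemma, \eqref{eq:homZ} now amounts to an exact triangle
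\[U^LNU\to U^LU\to\id_\cZ.\]
Since $\cA$ is smooth, the first two terms lie in the thick subcategory generated by the functors $\hom(U^La,-)\otimes U^Lb$. Thus $\cZ$ is smooth. Moreover $UU^L=\id\oplus N$ and $\HH(\cA,N)\simeq\HH(\cB,F_1F_2^L)=0$, so the same triangle gives $\HH(\cZ)\simeq\HH(\cA)$.

The category of triples $(a,b,b\to F_1a\oplus F_2a)$ is proper, and has a semiorthogonal decomposition into $\cA$ and $\cB$. So it is geometric by Theorem~\ref{thm:orlov}. It contains $\cZ$ as the full subcategory where $b\to F_1a$ is invertible. This subcategory is smooth and proper, hence admissible, and so $\cZ$ is geometric.

We now compute the twist $T$ of $F$. Define $J_i:\cB\to\cZ$ by $J_ib=(F_i^Rb,0)$. Then
\[\hom(z,J_1b)\simeq\hom(F_1a,b),\qquad FJ_1=F_1F_1^R[1],\qquad FJ_2=F_2F_2^R.\]
In particular $F\neq0$. Let $j:J_2\to F^R$ be adjoint to the counit $\epsilon_2:FJ_2\to\id$, and put $Q=\Cone j$. The counit of $F$ induces a map $\gamma:FQ\to T_2$, and $T\simeq\Cone\gamma$.

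To identify $\gamma$, write $b'=F_2F_2^Rb$ and consider the following diagram, which is natural in $z$ and $b$ and has exact rows.
\[\begin{tikzcd}[row sep=1.6em]
\hom(z,J_2b)\ar[r]\ar[d,"F"']&\hom(a,F_2^Rb)\ar[r]\ar[d,"F_2"']&\hom(F_1a,b')\ar[d,equal]\\
\hom(Fz,b')\ar[r]\ar[d,"\epsilon_2"']&\hom(F_2a,b')\ar[r]\ar[d,"\epsilon_2"']&\hom(F_1a,b')\ar[d,"\epsilon_2"']\\
\hom(Fz,b)\ar[r]&\hom(F_2a,b)\ar[r]&\hom(F_1a,b)
\end{tikzcd}\]
The left vertical composite is induced by $j$, and the middle one is an isomorphism. Comparing the cones of the vertical composites with the cones of the lower arrows, we get a map of exact triangles
\[\begin{tikzcd}[row sep=1.6em]
\hom(z,Qb)\ar[r]\ar[d,"\gamma\circ F(-)"']&0\ar[r]\ar[d]&\hom(F_1a,T_2b)\ar[d,equal]\\
\hom(Fz,T_2b)\ar[r]&\hom(F_2a,T_2b)\ar[r]&\hom(F_1a,T_2b).
\end{tikzcd}\]
Hence $Q\simeq J_1T_2[-1]$, and the left vertical arrow is precomposition with $Fz\to F_1a[1]$. Taking $z=Qb$ identifies $\gamma$, up to sign, with the counit $F_1F_1^RT_2\to T_2$. Its cone is $T_1T_2$.
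\end{proof}

\subsection{Handles}\label{subsec:handles}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
For (1), apply Proposition~\ref{prop:join} to the cylinder $F_1\times F_2$ on $\cA_1\times\cA_2$. Put $I_1a_1=((a_1,0),0)$ and $I_2a_2=((0,a_2),0)$. The stated properties follow from \eqref{eq:homZ}.

For (2), let $\cP_x$ be the category of tuples
\[(u,\ v,\ f:u\to v,\ g:u\to xv),\qquad u,v\in\cB.\]
When $x=\id$, this is $\Perf(Y\times\bP^1)$. It has a semiorthogonal decomposition into two copies of $\cB$, so it is geometric and $\HH(\cP_x)\simeq\HH(\cB)^{\oplus2}$. It is also a fibre product of two copies of $\Arr(\cB)$ over $\cB\times\cB$, one of the four structure functors being composed with $x^{-1}$. Give the second copy the negatives of the traces in Example~\ref{eg:arrow}. Since $x$ preserves $\tau$, Lemma~\ref{lem:glue} shows that
\[(F_1,F_2):=(\Cone f,\Cone g):\cP_x\to\cB\times\overline\cB\]
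is anticanonical. Computing mapping complexes gives
\[F_1^Rb=(xb,b,0,\id),\qquad F_2^Rb=(x^{-1}b,x^{-1}b,\id,0).\]
Thus $F_1F_2^R=F_2F_1^R=0$. Also $F_1F_1^R=\id\oplus x[1]$ and $F_2F_2^R=\id\oplus x^{-1}[1]$, and each counit restricts to the identity on the first summand. So the twists are $x[2]$ and $x^{-1}[2]$.

Since $y$ preserves $\tau$, the pair $(F_1,yF_2)$ is a cylinder, with twists $x[2]$ and $yx^{-1}y^{-1}[2]$. Now apply Proposition~\ref{prop:join}.
\end{proof}

\section{Caps on a rigid Calabi--Yau threefold}\label{sec:threefold}

Let $(E,o)$ be the elliptic curve with an action of $\mu_3$ by group automorphisms, and let $\mu_3$ act diagonally on $E^3$. Let $p:W\to E^3$ be the blow-up of the $27$ fixed points, and let $q:W\to Y=W/\mu_3$ be the quotient. Then $Y$ is a crepant resolution of $E^3/\mu_3$. Its exceptional divisors $D_1,\dots,D_{27}$ are planes with normal bundle $\cO(-3)$, and we take $D_1$ to lie over the origin. There are no invariant holomorphic $1$-forms or $2$-forms on $E^3$, so $Y$ is a Calabi--Yau variety in the sense of \S\ref{subsec:cones}.

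\begin{thm}\label{thm:threefold}
For this threefold $Y$, the following hold.
\begin{enumerate}
\item There is a cap $\cA_1\to\cB$ with twist $\id$ and $\HH(\cA_1)\neq0$.
\item There are a sufficiently ample line bundle $H$, a cap $F_2:\cA_2\to\cB$ with twist $H^{-1}[2]$, and an exceptional object $P\in\cA_2$ with $F_2P\simeq\cO_Y$.
\end{enumerate}
\end{thm}

We construct the necessary autoequivalences in \S\ref{subsec:braid}. We prove (1) in \S\ref{subsec:shifts} and (2) in \S\ref{subsec:planes}.

\subsection{The braid group action}\label{subsec:braid}
Let $\cY=[E^3/\mu_3]$. By the McKay correspondence \cite{BKR}, the functor
\[p_*q^*:\cB\to\Perf(\cY)\]
is an equivalence, and we use it to identify the two categories. It sends $\cO_Y$ to $\cO_\cY$, and it commutes with tensoring by line bundles from the coarse space $E^3/\mu_3$.

On either side, Serre duality is given by a volume form and the usual trace maps $\Ext^3(b,b)\to H^3(\cO)$. These maps are unchanged by tensoring with a line bundle. Hence $\Pic(Y)$ and $\Pic(\cY)$ act through $\Aut^\tau$. So does the group $\mathrm{SL}_3(\bZ)$ of automorphisms of $\cY$, because it is perfect.

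On $\Perf(E)$, let $a$ be tensoring with $\cO(o)$, and let $b$ be the spherical twist in $\cO_E$. Their kernels are $\Delta_*\cO(o)$ and $\cO(-\Delta)[1]$. By \cite{Muk} and \cite[\S3d]{ST},
\[aba\simeq bab,\qquad(ab)^6\simeq[2].\]
Both kernels are naturally equivariant for the diagonal action of $\mu_3$. The kernel of an autoequivalence is simple, so the two relations hold equivariantly up to characters of $\mu_3$. On taking external cubes, these characters are cubed and disappear. Equivariant kernels act on the equivariant category \cite{Plo}. Thus $a^{\boxtimes3}$ and $b^{\boxtimes3}$ define autoequivalences $\alpha,\beta$ of $\cB$ with
\begin{equation}\label{eq:braid}
\alpha\beta\alpha=\beta\alpha\beta,\qquad(\alpha\beta)^6=[6].
\end{equation}
Here $\alpha\in\Pic(\cY)$ and $\beta$ is conjugate to $\alpha$, so both lie in $\Aut^\tau$.

\subsection{Negative shifts}\label{subsec:shifts}
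In this subsection, a commutator means a commutator of two elements of $\Aut^\tau$.

\begin{lem}\label{lem:culler}
For every $m\geq1$, $\alpha^{12m}[-6m]$ is a product of $m+1$ commutators.
\end{lem}

\begin{proof}
Put $u_j=\alpha^j\beta\alpha^{-j-1}$. Then $\alpha\beta\alpha=u_1\alpha^3$ and $\beta\alpha\beta=u_0u_2\alpha^3$, so $u_{j+2}=u_j^{-1}u_{j+1}$ for all $j$. Hence
\[\lambda:=(\alpha\beta\alpha)^2\alpha^{-6}=u_1u_4=u_1u_2^{-1}u_1^{-1}u_2\]
is a commutator, and so is $\lambda^{-1}$. The element $(\alpha\beta\alpha)^2=(\alpha\beta)^3$ commutes with $\alpha$, so \eqref{eq:braid} gives $\lambda^{-2m}=\alpha^{12m}[-6m]$. By a theorem of Culler \cite{Cul}, in any group the $n$-th power of a commutator is a product of $\lfloor n/2\rfloor+1$ commutators.
\end{proof}

\begin{lem}\label{lem:bounded}
There is an integer $r\geq1$ such that $\alpha^{2n}$ is a product of $r$ commutators for every $n\in\bZ$.
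\end{lem}

\begin{proof}
View $v\in\bZ^3$ as an equivariant homomorphism $E^3\to E$, and put $h_v=v^*\cO(o)\in\Pic(\cY)$. In additive notation, $\alpha=h_{e_1}+h_{e_2}+h_{e_3}$. By the theorem of the cube,
\[h_{e_1+e_2}+h_{e_1-e_2}-2h_{e_1}-2h_{e_2}\]
is trivial on $E^3$. It is therefore a character of $\mu_3$, and is killed by $3$. The $h_v$ with $v$ primitive form one $\mathrm{SL}_3(\bZ)$-orbit, so they have a common image $h$ in the coinvariants of $\Pic(\cY)$. We have just shown that $6h=0$, so $2\alpha$ vanishes in the coinvariants.

In multiplicative notation, this says that $\alpha^2=\prod_{j=1}^r\com{\gamma_j}{M_j}$ for some $\gamma_j\in\mathrm{SL}_3(\bZ)$ and $M_j\in\Pic(\cY)$. Since $\Pic(\cY)$ is abelian, $\alpha^{2n}=\prod_{j=1}^r\com{\gamma_j}{M_j^n}$.
\end{proof}

\begin{prop}\label{prop:everything}
Every even shift and every product of commutators is the twist of a cap obtained by joining one or more handles with $\#$.
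\end{prop}

\begin{proof}
By Theorem~\ref{thm:caps} and the two lemmas, for every $m\geq1$ there is such a cap with twist
\[\alpha^{12m}[-6m][4m+4]\cdot\alpha^{-12m}[4r]=[4r+4-2m].\]
This gives $[2]$, $\id$ and $[-2]$, and hence all even shifts. Joining a handle to a cap with twist $[-4]$ gives any commutator.
\end{proof}

The source of each of these caps has non-zero Hochschild homology. This proves Theorem~\ref{thm:threefold}(1).

\subsection{The exceptional planes}\label{subsec:planes}

\begin{lem}\label{lem:plane}
For each $j$, pushforward along $i_j:D_j\to Y$ is a cap with twist $\cO_Y(D_j)$. Moreover, there is $g\in\Aut^\tau$ with $g(i_{1*}\cO(-2))\simeq\cO_Y[3]$.
\end{lem}

\begin{proof}
Write $i=i_j$ and $D=D_j$. The twist is computed by the triangle $i_*i^!\to\id\to\cO_Y(D)$. The Hochschild homology of $\bP^2$ lies in degree zero. For $m,n\in\{0,1,2\}$, we have
\[\Ext^\bullet_Y(i_*\cO(m),i_*\cO(n))\simeq H^\bullet(\bP^2,\cO(n-m))\oplus H^{\bullet-1}(\bP^2,\cO(n-m-3)).\]
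The summands lie in degrees $0$ and $3$ respectively. The first arrow of \eqref{eq:anti} is an isomorphism onto the degree $0$ part. By duality, the second is an isomorphism on the degree $3$ part. So Lemma~\ref{lem:test} applies.

The map $q$ is flat and totally ramified along the exceptional plane $\widetilde D\subset W$ over $D_1$, whose conormal bundle is $\cO(1)$. So $q^*i_{1*}\cO(-2)$ is filtered by $\cO_{\widetilde D}(-2)$, $\cO_{\widetilde D}(-1)$ and $\cO_{\widetilde D}$. Its image under $p_*$ is the skyscraper sheaf at the origin, twisted by a character. On $E$, the functor $ab$ sends $\cO_o$ to $\cO_E[1]$. So we may take $g=\chi\alpha\beta$ for a suitable character $\chi\in\Pic(\cY)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}(2)]
The stabilizers of $\cY$ act trivially on $\alpha^6$, so it descends to an ample line bundle on $E^3/\mu_3$. We may therefore view $\alpha^6$ as a line bundle on $Y$. The divisor $-\sum D_j$ is relatively ample, so $\alpha^{6n}(-\sum D_j)$ is ample for large $n$. Let $H$ be a sufficiently ample power of it, say the $m$-th. Then
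\[H^{-1}[2]=\alpha^{-6nm}[2]\cdot\prod_j\cO_Y(D_j)^m.\]
The first factor lies in $\Tw$, by Lemma~\ref{lem:bounded} and Proposition~\ref{prop:everything}. Order the remaining factors so that $\cO_Y(D_1)$ comes last, and rewrite this last factor as
\[\cO_Y(D_1)=\com{\cO_Y(D_1)}{g}\cdot g\,\cO_Y(D_1)\,g^{-1}.\]
By Theorem~\ref{thm:caps}(1), Proposition~\ref{prop:everything} and Lemma~\ref{lem:plane}, we get $H^{-1}[2]=w\cdot g\,\cO_Y(D_1)\,g^{-1}$ with $w\in\Tw$. Join a cap with twist $w$ to the cap $g\,i_{1*}$, and put $P=I_2(\cO(-2))[-3]$.
\end{proof}

\section{From caps to resolutions}\label{sec:resolution}

We return to an arbitrary Calabi--Yau variety $Y$ of dimension $d\geq3$. Let $H$ be sufficiently ample, and let $R$ and $X$ be as in \S\ref{subsec:cones}.

\begin{thm}\label{thm:criterion}
Let $F_1:\cA_1\to\cB$ and $F_2:\cA_2\to\cB$ be caps with twists $\id$ and $H^{-1}[2]$. Suppose that $F_2P\simeq\cO_Y$ for an exceptional object $P\in\cA_2$. Then $\cA=\cA_1\#\cA_2$ is a strongly crepant categorical resolution of $X$, and \eqref{eq:crepant} can be chosen $\Perf(X)$-linear. Moreover $\HH^0(\cA)=k$, and $\pi^*$ is an equivalence over the smooth locus.
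\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was recalled in \S\ref{subsec:cones}. For (2) and (3), apply Theorem~\ref{thm:criterion} to the caps of Theorem~\ref{thm:threefold}. Replacing $\cA_1$ by $\cA_1\#\cdots\#\cA_1$ gives resolutions whose Hochschild homology has arbitrarily large dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Let $a$ be a generator of $\cA$, and let $\Lambda$ be the algebra of derived sections of $\sHom(a,a)$ over $\Spec R=\{t\neq0\}$. Then $\Perf(\Lambda)$ is a localization of $\cA$, so it is smooth. The other properties follow by restriction from Theorem~\ref{thm:criterion}.
\end{proof}

The rest of the section proves Theorem~\ref{thm:criterion}. Let $F:\cA\to\cB$ be the joined cap. Its twist is $T=H^{-1}[2]$. Its cotwist $C$ is invertible by \eqref{eq:serre}, and we put $L=C^{-1}$. By \eqref{eq:intertwine}, we may fix an isomorphism $FL\simeq HF$. Since $\hom(T,H^n)$ has cohomology only in degrees $\geq2$, \eqref{eq:endF} and \eqref{eq:vanishing} give
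\begin{equation}\label{eq:boundary}
\Hom(F,FL^n)\simeq R_n,\qquad\Hom^i(F,FL^n)=0\quad(i<0),
\end{equation}
for all $n\in\bZ$.

In \S\ref{subsec:extend}, we extend sections of $H$ to natural transformations $\id\to L$. This is the main point, and it is where the extra cap $\cA_1$ is used. In \S\ref{subsec:ring}, we deduce that $\Perf(X)$ acts on $\cA$. In \S\ref{subsec:verify}, we check Definition~\ref{defn:crepant}.

\subsection{Extending sections}\label{subsec:extend}
Applying $\Hom(C,-)$ to \eqref{eq:triangles} gives an exact sequence
\[\Hom(C,\id)\xrightarrow{F}\Hom(FC,F)\xrightarrow{\delta}\Hom^1(C,C).\]

\begin{prop}\label{prop:extend}
We have $\delta=0$. Equivalently, the map $\Hom(\id,L)\to R_1$ is surjective.
\end{prop}

We first show that the obstruction vanishes along $Y$.

\begin{lem}\label{lem:local}
For every $f\in\Hom(FC,F)$, we have $F\delta(f)=0$.
\end{lem}

\begin{proof}
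Let $K=FF^R$, with counit $\epsilon$ and comultiplication $\Delta=F\eta F^R$. We will rewrite the claim in terms of $(K,\epsilon,\Delta)$ alone, and then compare with a geometric example.

The triangle $F\xrightarrow{F\eta}KF\xrightarrow{F\partial}FC[1]$ is split by $\epsilon F$. So the maps $f$ correspond bijectively to the maps $f'=f[1]\circ F\partial:KF\to F[1]$ with $f'\circ F\eta=0$. We have $\delta(f)=\partial\circ F^Rf\circ\eta C$, and naturality gives
\[F\delta(f)[1]\circ F\partial=\pm F\partial[1]\circ Kf'\circ\Delta F.\]
Thus $F\delta(f)=0$ if and only if $Kf'\circ\Delta F$ factors through $F\eta[1]$. Applying the splitting $\epsilon F$, we see that this happens if and only if
\[Kf'\circ\Delta F=F\eta[1]\circ f'.\]
Under \eqref{eq:mate}, $f'$ corresponds to a map $\psi:KK\to\id[1]$ with $\psi\circ\Delta=0$, and $f'F^R=\psi K\circ K\Delta$. Applying \eqref{eq:mate} to the last displayed equation turns it into
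\begin{equation}\label{eq:cocycle}
K\psi\circ\Delta K=\psi K\circ K\Delta.
\end{equation}
So the lemma is equivalent to the statement that \eqref{eq:cocycle} holds whenever $\psi\circ\Delta=0$. This depends only on the isomorphism class of $(K,\epsilon,\Delta)$ in the homotopy category of $\Fun(\cB,\cB)$.

That isomorphism class is determined by the twist. Indeed, $\Hom(\id,T)=0$ by \eqref{eq:vanishing}. So $K\simeq\id\oplus V$, where $V=H^{-1}[1]$ and $\epsilon$ is the first projection. The two counit identities determine $\Delta$ up to an element of
\[\Hom(K,VV)\simeq\Hom^2(\id,H^{-2})\oplus\Hom^1(\id,H^{-1}),\]
and this group vanishes by \eqref{eq:vanishing}.

It therefore suffices to prove the lemma for any one functor with twist $H^{-1}[2]$. Let $\widetilde X$ be the blow-up of the vertex, let $i:Y\to\widetilde X$ be the divisor at infinity, and consider $i^*$. Its twist is $H^{-1}[2]$, and its cotwist is $\cO(-Y)$. As in \eqref{eq:boundary}, every map $i^*\circ\cO(-Y)\to i^*$ is given by a section of $H$. This extends to a section of $\cO(Y)$, since $H^1(\widetilde X,\cO)=0$. So for this functor $\delta$ itself is zero.
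\end{proof}

For both of our caps, the counit $\epsilon_i:F_iF_i^R\to\id$ has a section, because the map $\id\to T_i$ is zero. For $i=2$, this follows from \eqref{eq:vanishing}. For $i=1$, the map is a scalar, and it is not invertible since $F_1\neq0$. These sections have the following consequence.

\begin{lem}\label{lem:restrict}
If $\xi\in\Hom^1(\id_\cA,\id_\cA)$ factors through $\eta:\id\to F^RF$, then $\xi I_1=0$ and $\xi I_2=0$.
\end{lem}

\begin{proof}
Put $G=I_2F_2^RFI_1$, so that $FG=F_2F_2^RFI_1$. A section of $\epsilon_2$ gives a map $FI_1\to FG$. By \eqref{eq:sod}, it has the form $Fu$ for some $u:I_1\to G$. Let $v:G\to F^RFI_1$ be adjoint to $\epsilon_2FI_1$. Then $v\circ u$ is adjoint to the identity of $FI_1$, so $v\circ u=\eta I_1$. Hence $\xi I_1$ factors through a map $G\to I_1[1]$. Every such map is zero, by \eqref{eq:sod}.

The second claim is dual. Passing to left adjoints, we see that $\xi$ factors through the shifted counit $F^LF[1]\to\id[1]$, and that the unit $\id\to F_1F_1^L$ has a retraction. The argument above, in the opposite categories, shows that the counit $F^LFI_2\to I_2$ factors through a functor $G'$ with values in the image of $I_1$. So $\xi I_2$ factors through a map $I_2\to G'[1]$, which is again zero.
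\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Since $C$ is invertible, $\delta(f)=\xi C$ for some $\xi\in\Hom^1(\id,\id)$. As $\delta(f)$ factors through $\partial$, we have $\xi\circ c=\pm c[1]\circ\xi C=0$. So $\xi$ factors through $\eta$, and Lemma~\ref{lem:restrict} gives $\xi I_i=0$ for $i=1,2$.

By Lemma~\ref{lem:local}, $F\xi=0$. By adjunction, $\xi=c[1]\circ\zeta$ for some $\zeta\in\Hom^1(\id,C)$. Consider the exact sequence
\[\Hom(I_i,I_i)\to\Hom(F_i,F_i)\to\Hom^1(I_i,CI_i)\xrightarrow{c}\Hom^1(I_i,I_i).\]
For both values of $i$, \eqref{eq:vanishing} gives $\Hom^1(T_i,\id)=0$. So by \eqref{eq:endF}, $\Hom(F_i,F_i)$ is spanned by the identity. Thus the last arrow is injective, and $\zeta I_i=0$.

By \eqref{eq:serre} and \eqref{eq:functional}, $\zeta$ is a functional on $\HH_{-d}(\cA)$, and $\zeta I_i$ is its restriction to $\HH_{-d}(\cA_i)$. These two subspaces span, by additivity. So $\zeta=0$, and $\delta(f)=0$.
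\end{proof}

\subsection{The anticanonical ring}\label{subsec:ring}
The invertible object $L$ defines a monoidal functor $\bZ\to\Fun(\cA,\cA)$, $n\mapsto L^n$. Let
\[A=\bigoplus_{n\in\bZ}\Hom(\id,L^n),\]
with multiplication $a\cdot b=aL^n\circ b=L^mb\circ a$ for $a\in A_m$ and $b\in A_n$. Put $t=cL\in A_1$. Applying $F$, and using the iterates of $FL\simeq HF$, gives a ring homomorphism $\rho:A\to R$.

\begin{prop}\label{prop:ring}
We have $\Hom^i(\id,L^n)=0$ for all $i<0$ and all $n$. Moreover $La=aL$ for all $a\in A$, and $A\simeq R[t]$.
\end{prop}

\begin{proof}
The triangle $L^{n-1}\to L^n\to F^RFL^n$ and \eqref{eq:boundary} give, for $i\leq0$, exact sequences
\[0\to\Hom^i(\id,L^{n-1})\xrightarrow{t\cdot}\Hom^i(\id,L^n)\to\Hom^i(F,FL^n).\]
The last term vanishes if $i<0$ or $n<0$. For $n=-1$, the middle term is $\HH_{i-d-1}(\cA)^*$, which vanishes because $F$ is a cap. This proves the first claim, and shows that $A_n=0$ for $n<0$. Since $R$ is generated in degree one, Proposition~\ref{prop:extend} shows that $\rho$ is surjective. So we have exact sequences
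\begin{equation}\label{eq:ses}
0\to A_{n-1}\xrightarrow{t\cdot}A_n\xrightarrow{\rho}R_n\to0.
\end{equation}

Conjugation by $L$ defines a graded automorphism $\sigma$ of $A$, with $Lb=\sigma(b)L$. The two formulas for the product give
\begin{equation}\label{eq:skew}
a\cdot b=\sigma^m(b)\cdot a\qquad(a\in A_m).
\end{equation}
Taking $a=t$ shows that $t$ is a normal element and a non-zero-divisor on both sides. Taking $a=b=t$ then gives $\sigma(t)=t$. As $A/tA=R$ is a domain, it follows that $A$ is a domain. Now take $a=b\in A_1$ in \eqref{eq:skew}, to see that $\sigma$ fixes $A_1$. By \eqref{eq:ses}, $A_1$ generates $A$. So $\sigma=\id$ and $A$ is commutative. Lemma~\ref{lem:rigid} finishes the proof.
\end{proof}

In particular $\HH^0(\cA)=A_0=k$ and $X=\Proj A$. We identify $Y$ with the divisor $\{t=0\}$.

\begin{prop}\label{prop:action}
The category $\cA$ has a $\Perf(X)$-module structure in which $\cO_X(1)$ acts by $L$, and its sections act by the corresponding elements of $A_1$.
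\end{prop}

\begin{proof}
Let $\cM'$ be the monoidal dg category with objects $n\in\bZ$ and mapping complexes $\hom(L^m,L^n)$, where monoidal structures are understood in the homotopy coherent sense. Truncation to degrees $\leq0$ is lax symmetric monoidal, and maps naturally to the identity. Applying it to mapping complexes gives monoidal functors
\[\cM:=\tau^{\leq0}\cM'\to\cM'\to\Fun(\cA,\cA).\]
By Proposition~\ref{prop:ring}, $\cM$ is an ordinary $k$-linear monoidal category. Its morphism spaces are $A_{n-m}$, and both composition and tensor product are given by multiplication in $A$. So $\cM$ is the monoidal category of the graded $A$-modules $A(n)$. Closing under cones and summands, we get a monoidal functor
\[\Perf^{\mathrm{gr}}(A)\to\Fun(\cA,\cA).\]

By \cite{TT}, $\Perf(X)$ is the idempotent completion of the quotient of $\Perf^{\mathrm{gr}}(A)$ by the thick tensor ideal generated by the Koszul complex on a basis of $A_1$. So it remains to show that the image $Q$ of this complex is zero. Every $s\in A_1$ acts by zero on the Koszul complex, so $sQ:Q\to LQ$ is zero. Hence, for $a\in\cA$, every section of $H$ acts by zero on $FQa$. As $H$ is globally generated, $FQa=0$. The cone of $tQ$ is $F^RHFQ$, which therefore vanishes. So $tQ$ is both zero and invertible, and $Q=0$.
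\end{proof}

\subsection{The resolution}\label{subsec:verify}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $a,b\in\cA$ and every $n$, the complex $R\Gamma(X,\sHom(a,b)(n))=\hom(a,L^nb)$ has finite-dimensional total cohomology. Pushing forward to projective space and using Beilinson's resolution of the diagonal, we see that $\sHom(a,b)$ is bounded and coherent.

\emph{Full faithfulness.} View $P$ as an object of $\cA$ via $I_2$, and put $\pi^*G=G\otimes P$. For $n\geq1$, there is an exact triangle
\[\hom(P,L^{n-1}P)\to\hom(P,L^nP)\to R\Gamma(Y,H^n)=R_n.\]
Evaluation at $P$ maps \eqref{eq:ses} to the associated long exact sequence. Since $P$ is exceptional, induction gives $A_n\simeq\hom(P,L^nP)$ for all $n\geq0$. By \eqref{eq:cone}, the unit $\cO_X\to\sHom(P,P)$ therefore induces an isomorphism on $R\Gamma(X,-\otimes\cO_X(n))$ for all $n\geq0$. The sheaves $\cO_X(-n)$ with $n\geq0$ generate $D_{\mathrm{qc}}(X)$, so the unit is an isomorphism. Thus $\pi^*$ is fully faithful.

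\emph{Crepancy.} By \eqref{eq:serre} and \eqref{eq:cone},
\[S\simeq L^{-1}[d+1]\simeq\omega_X[d+1]\otimes-.\]
Let $\mathbb D=R\sHom_X(-,\omega_X[d+1])$. Duality on $X$ and on $\cA$ gives isomorphisms
\[\hom_X(G,\mathbb D\sHom(a,b))\simeq\hom(a,G\otimes b)^*\simeq\hom(G\otimes b,Sa)\simeq\hom_X(G,\sHom(b,Sa)),\]
natural in $G\in\Perf(X)$ and in $a,b$. So $\mathbb D\sHom(a,b)\simeq\sHom(b,a)\otimes\omega_X[d+1]$, which is \eqref{eq:crepant}.

The left side of \eqref{eq:crepant} is a $\Perf(X)$-linear bimodule. We have shown that it is represented by the identity functor, equipped with some linear structure. Such a structure is a monoidal automorphism of the action functor $\Perf(X)\to\Fun(\cA,\cA)$, and it is determined by its restriction to $\cM$. There the mapping spaces are discrete, so it is determined by a scalar automorphism of $L$. Naturality with respect to $t\neq0$ forces this scalar to be $1$. Thus \eqref{eq:crepant} is linear.

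\emph{The smooth locus.} Let $U\subset X$ be the complement of the vertex, and put $\cA_U=\cA\otimes_{\Perf(X)}\Perf(U)$. Over $U$, the complexes $\sHom(a,b)$ are perfect, so $\pi^*\Perf(U)$ is admissible in $\cA_U$. By \eqref{eq:crepant}, its left and right orthogonals agree. Hence there is a $\Perf(U)$-linear decomposition
\[\cA_U\simeq\Perf(U)\times\cC.\]

For $a\in\cA$, we have $\cO_Y\otimes a\simeq F^RFa$. The line bundles $H^n$ generate $\cB$, and $F^R(H^n)\simeq\pi^*\cO_Y(n)$. So $\cO_Y\otimes a$ lies in $\pi^*\Perf(X)$, and therefore $\cO_Y$ acts by zero on $\cC$. Let $Z\subset U$ be the support of $\sHom(e,e)$, for a generator $e$ of $\cC$. The closure of $Z$ in $X$ misses the ample divisor $Y$, so $Z$ is finite. By Zariski descent,
\[\cA\simeq\cA_U\times_{\cA_{U\setminus Z}}\cA_{X\setminus Z},\]
and $\cC$ maps to zero in $\cA_{U\setminus Z}$. So $\cC$ is a direct factor of $\cA$, and the complementary factor contains $P$. Since $\HH^0(\cA)=k$, we conclude that $\cC=0$.
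\end{proof}

\end{document}
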